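\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\ba}{\boldsymbol{a}}

\title{A Dice Enterprise via Sampling Without Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a die with unknown face probabilities $\bp$, a Dice Enterprise produces
a roll of a die with face probabilities $f(\bp)$. Morina, {\L}atuszy\'nski,
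Nayar and Wendland proposed one for every rational map $f$ between open
probability simplices. We give a short proof of this result, with exponential
tails for the number of rolls, using a three-step rejection sampler and no
Markov chain. The proof rests on an elementary lemma about drawing balls from
an urn, which also settles the two theorems behind their construction. The
first, a reduction of $f$ to a ladder, is false as stated for dice with three
or more faces; we prove it for all coins and for exactly those $f$ for which it
is true. The second says that any finitely supported integer random variable
becomes strictly log-concave once enough fair Bernoulli trials are added. We
prove it in a few lines, with an explicit number of trials.
\end{abstract}

\section{Introduction}

Von Neumann \cite{vN} showed in 1951 that a coin of unknown bias suffices to
simulate a fair one. The Bernoulli Factory problem asks, more generally, to
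turn tosses of a $p$-coin into a toss of an $f(p)$-coin. Keane and O'Brien
\cite{KO} determined when this is possible, Nacu and Peres \cite{NP} linked
exponential tails of the running time to analyticity of $f$, and Mossel and
Peres \cite{MP} simulated rational functions by finite automata.

Morina, {\L}atuszy\'nski, Nayar and Wendland \cite{MLNW} passed from coins to
dice. Their main result is an exact sampler, called a \emph{Dice Enterprise},
for every rational map
\[
f:\Delta^m\to\Delta^v,\qquad m,v\ge1,
\]
between open simplices. For $m=1$ the number of rolls has exponential tails and
a uniformly bounded mean. The argument rests on two theorems. The first
\cite[Theorem~3.1]{MLNW} uses P\'olya's positivity theorem \cite{Polya} to
reduce $f$ to a distribution called a ladder, which is then sampled by Coupling
From The Past (CFTP) \cite{PW}. The second \cite[Theorem~3.9]{MLNW}, used in
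the analysis of the running time, says that $W+\mathrm{Bin}(n,1/2)$ is strictly
log-concave for large $n$ whenever $W$ takes finitely many integer values. Its
proof factorises the generating function of $W$ and handles each quadratic
factor by a long computation with discriminants. Eventual log-concavity had
been obtained earlier by Handelman \cite{H92}, for all monic polynomials
without positive roots.

The first theorem cannot be reproved as it stands, because P\'olya's theorem
needs positivity on the \emph{closed} simplex. Paes Leme and Schneider
\cite{PS26} recently found the same gap in the multivariate part of \cite{MP}.
They gave a rational $f$ on $\Delta^2$ that is not a ratio of polynomials with
nonnegative coefficients, and such an $f$ has no ladder. The existence of a
Dice Enterprise survives: it follows from {\L}ojasiewicz's inequality and
Morina's extension \cite{Morina} of the Keane--O'Brien theorem. That route,
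however, combines infinitely many factories for continuous functions, one for
each of a sequence of compact subdomains.\footnote{For the contents of
\cite{H92} and \cite{Morina} we rely on the accounts in \cite{H11} and
\cite{PS23,PS26}, and have not examined the original proofs. Results of
\cite{MLNW} are numbered as in its arXiv version.}

In this paper we work with the average of a function over draws without
replacement from an urn. One lemma about this average gives:
\begin{itemize}
\item a Dice Enterprise with exponential tails for \emph{every} rational $f$
(Theorem~\ref{thm:main}), with tails uniform in $\bp$ whenever a ladder exists,
and in particular for $m=1$ (Corollary~\ref{cor:uniform});
\item the ladder theorem in every case where it is true, with fineness and
connectedness holding automatically (Theorem~\ref{thm:ladder});
\item the log-concavity theorem in full (Theorem~\ref{thm:lc}), together with a
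bound on $n$, which was asked for in \cite[Section~5]{MLNW}.
\end{itemize}
We assume neither P\'olya's theorem nor any lemma of \cite{MLNW}. The only
result quoted without proof is {\L}ojasiewicz's inequality. It supplies a
monomial lower bound for a positive polynomial, and it is needed only for those
$f$ that have no ladder, where the method of \cite{MLNW} does not apply.

Our ingredients are classical. The urn average is the symmetric unbiased
estimator of Halmos \cite{Halmos}, and we compare it with sampling with
replacement as in Freedman \cite{Freedman}. This comparison is a probabilistic
form of P\'olya's argument as quantified by Powers and Reznick \cite{PR};
hypergeometric averages play related roles in \cite{NP,dKLS}. We also use
Haldane's inverse sampling \cite{Haldane}, the passage from bounded unbiased
estimators to coins \cite{LKPR}, and the rejection loop of \cite{MP,DHKN}. A
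pilot sample that gauges the distance to the boundary occurs in \cite{Morina},
and Handelman \cite{H11} splits off a binomial coefficient when studying
$(1+x)^n(1+x^d)$. What we add are two short steps. One lets Haldane's estimator
set the size of the urn, so that it offsets the negative values of the urn
average. The other bounds the second difference of that average by following
two balls.

Section~\ref{sec:prelim} fixes the notation and states the urn lemma.
Section~\ref{sec:main} presents the sampler and the three theorems, and
Section~\ref{sec:examples} illustrates them. Appendix~\ref{sec:background}
recalls {\L}ojasiewicz's inequality, and Appendix~\ref{sec:proofs} contains the
proofs.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Delta^m=\{\bp\in(0,1)^{m+1}:p_0+\dots+p_m=1\}$, with closure
$\bar\Delta^m$. Let $\Lambda_N$ be the set of vectors $\bk=(k_0,\dots,k_m)$ of
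nonnegative integers with $|\bk|:=\sum_jk_j=N$. We write
$\bp^{\bk}=\prod_jp_j^{k_j}$ and $\binom{N}{\bk}=N!/\prod_jk_j!$. The rolls
$X_1,X_2,\dots$ of the die are independent with law $\bp$. As in \cite{MLNW},
an algorithm may also use uniform random variables, at no cost in rolls. Their
binary digits could be extracted from the die by von Neumann's method.

A map $f:\Delta^m\to\Delta^v$ is \emph{rational} if each $f_i$ is a quotient of
real polynomials whose denominator has no zero in $\Delta^m$. Multiplying by
the squares of the denominators, we can write
\begin{equation}\label{eq:D}
f_i=\frac{D_i}{D_0+\dots+D_v},
\qquad D_0,\dots,D_v\text{ polynomials positive on }\Delta^m.
\end{equation}

\subsection{Ladders}

\begin{defi}[Ladder, \cite{MLNW}]
A \emph{ladder} is a probability distribution on a finite set of the form
$\pi_s(\bp)=R_s\bp^{\bk_s}/C(\bp)$. Here $R_s>0$, all the $\bk_s$ lie in the
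same $\Lambda_N$, and the polynomial $C$ has no zero in $\bar\Delta^m$. The
ladder is \emph{fine} if the $\bk_s$ are distinct. It is \emph{connected} if
any two states are joined by a chain of states in which consecutive exponents
are at $\ell^1$-distance at most $2$.
\end{defi}

\begin{defi}[Reduction]
We say that $f$ \emph{reduces to} $\pi$ if $f_i=\sum_s\pi_s\kappa(s,i)$ for a
stochastic matrix $\kappa$ that does not depend on $\bp$.
\end{defi}

In that case the nonzero products $\pi_s\kappa(s,i)$ form a distribution whose
marginals are $\pi$ and $f$. It is a common disaggregation of the two, so
sampling from them is equivalent in the sense of \cite{MLNW}. Conversely, the
operations used there to build a ladder (splitting into monomials, increasing
the degree, thinning) always yield such a $\kappa$.

\subsection{Urn averages}

We say that $g:\{0,\dots,m\}^d\to\mathbb{R}$ \emph{represents} the polynomial
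$G$ if $G(\bp)=\E\, g(X_1,\dots,X_d)$ for all $\bp\in\bar\Delta^m$. Every
polynomial of degree at most $d$ has such a representation: replace each
monomial $p_{j_1}\cdots p_{j_r}$ by the indicator of
$\{x_1=j_1,\dots,x_r=j_r\}$.

\begin{defi}[Urn average]
Let $N\ge\max\{d,1\}$ and $\bk\in\Lambda_N$. Fill an urn with $N$ balls, of
which $k_j$ carry the label $j$, and draw $d$ of them in order without
replacement. We denote by $\hat g(\bk)$ the expected value of $g$ at the labels
drawn. When $m=1$ and $N$ is fixed, $\hat g(k)$ stands for $\hat g(N-k,k)$.
\end{defi}

\begin{lemma}[Urn lemma]\label{lem:urn}
Let $g$ represent $G$, let $L\ge\max g-\min g$ and let $N\ge\max\{d,1\}$.
\begin{enumerate}
\item[(a)] If $\bK$ is the vector of face counts in $N$ rolls, then
\[
G(\bp)=\E\,\hat g(\bK)=\sum_{\bk\in\Lambda_N}\binom{N}{\bk}\hat g(\bk)\,\bp^{\bk}.
\]
\item[(b)] For every $\bk\in\Lambda_N$,
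\[
\hat g(\bk)\ge G(\bk/N)-\frac{L\,d(d-1)}{2N}.
\]
\item[(c)] If $m=1$ and $0<k<N$, then
\[
\frac{\hat g(k-1)+\hat g(k+1)}2\le\hat g(k)+\frac{L\,d(d-1)}{N(N-1)}.
\]
\end{enumerate}
\end{lemma}

\section{A dice enterprise from urn averages}\label{sec:main}

\subsection{Construction of the sampler}

By \eqref{eq:D}, we need to output $i$ with probability proportional to
$D_i(\bp)$. Rejection sampling does this as soon as each $D_i$ has a bounded,
nonnegative, unbiased estimator. The urn average is bounded and unbiased, but
it may be negative by an amount of order $1/N$. We therefore remove a monomial
$y$ from $D_i$, estimate $y$ by a strictly positive random variable, and only
then choose $N$, so large that this variable covers the deficit.

Fix a constant $c>0$ and a monomial $y(\bp)=\bp^{\ba}$, with $|\ba|\ge1$, such
that
\begin{equation}\label{eq:y}
G_i:=cD_i-y\ge0\quad\text{on }\bar\Delta^m,\qquad i=0,\dots,v.
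\end{equation}
This is always possible (Appendix~\ref{sec:background}). Fix a word of length
$|\ba|$ containing each face $j$ exactly $a_j$ times, so that a block of
$|\ba|$ rolls spells it with probability $y$. Let $g_0,\dots,g_v$ represent
$G_0,\dots,G_v$ with a common $d\ge1$, and set
\[
L=\max_i(\max g_i-\min g_i),\qquad
A=\max\Big\{d,\Big\lceil\frac{L\,d(d-1)}2\Big\rceil\Big\},\qquad
M=\sum_{i=0}^v(1+\max g_i).
\]

\begin{alg}[Dice Enterprise]\label{alg:main}\leavevmode
\begin{enumerate}
\item Roll the die in blocks of length $|\ba|$ until two blocks have spelled
the word. Let $T\ge2$ be the number of blocks used.
\item Roll the die $A(T-1)$ more times, and let $\bK$ be the face counts of
these new rolls.
\item Put $Z_i=\hat g_i(\bK)+1/(T-1)$ for $i=0,\dots,v$. Output $i$ with
probability $Z_i/M$. With the remaining probability, return to step 1.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:main}
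Let $f:\Delta^m\to\Delta^v$ be rational. For every $\bp\in\Delta^m$,
Algorithm~\ref{alg:main} is well defined, stops almost surely, and its output
has law $f(\bp)$. The number $S$ of rolls has exponential tails: $\E
e^{sS}<\infty$ for some $s=s(\bp)>0$.
\end{thm}

\subsection{Construction of the ladder}

Whether $f$ has a ladder depends on its behaviour at the boundary. The relevant
condition is the following.
\begin{enumerate}
\item[(B)] There is a polynomial $C$, positive on $\bar\Delta^m$, such that
each $Cf_i$ is a finite sum of terms $\bp^{\ba}G(\bp)$, where $\bp^{\ba}$ is a
monomial (possibly $1$) and $G$ is a polynomial positive on $\bar\Delta^m$.
\end{enumerate}
It clearly holds if the numerators and denominators of the $f_i$ are positive
on $\bar\Delta^m$, which is the setting of P\'olya's theorem. For the related
question of when P\'olya's conclusion survives zeros on the boundary, see
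\cite{CPR}.

\begin{thm}\label{thm:ladder}
Let $f:\Delta^m\to\Delta^v$ be rational.
\begin{enumerate}
\item[(i)] If \textup{(B)} holds, then for every large $N$ one can explicitly
construct a fine and connected ladder on $\Lambda_N$ to which $f$ reduces.
\item[(ii)] If $f$ reduces to any ladder, then \textup{(B)} holds.
\item[(iii)] If $m=1$, then \textup{(B)} always holds. For every $m\ge2$ and
$v\ge1$ it fails for some $f$.
\end{enumerate}
\end{thm}

\subsection{Efficiency and log-concavity}

When a ladder exists, the pilot sample in Algorithm~\ref{alg:main} can be
dropped. Blocks of a fixed length suffice, as in \cite{MP}, and the running
time is controlled uniformly.

\begin{cor}\label{cor:uniform}
Suppose that \textup{(B)} holds, for instance that $m=1$. Then there are an
integer $N$, a constant $\delta>0$ and a Dice Enterprise for $f$ whose number
of rolls satisfies
\[
\PP(S>jN)\le(1-\delta)^j\quad(j\ge1),\qquad \E S\le N/\delta,
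\qquad\text{for all }\bp\in\Delta^m.
\]
\end{cor}

A positive sequence $a_0,\dots,a_N$ is \emph{strictly log-concave} if
$a_k^2>a_{k-1}a_{k+1}$ for $0<k<N$. For an integer random variable, the term
refers to its probabilities from its smallest value to its largest.

\begin{thm}\label{thm:lc}
Let $w_0,\dots,w_d$ be real numbers such that
$G(t)=\sum_iw_it^i(1-t)^{d-i}$ has minimum $\lambda>0$ on $[0,1]$. Let $L$ be
the difference between the largest and the smallest of the numbers
$w_i/\binom di$. If $n\ge0$ and
\begin{equation}\label{eq:n}
n+d\ \ge\ 1+d(d-1)\frac L\lambda,
\end{equation}
then the coefficients of $(1+x)^n\sum_iw_ix^i$ are positive and strictly
log-concave.

In particular, if $W$ takes finitely many integer values and
$B_n\sim\mathrm{Bin}(n,1/2)$ is independent of $W$, then $W+B_n$ is strictly
log-concave for all large $n$.
\end{thm}

\begin{cor}\label{cor:lc}
If $m=1$ and $N$ is large, the ladder of Theorem~\ref{thm:ladder} is strictly
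log-concave for every $\bp\in\Delta^1$.
\end{cor}

\section{Examples}\label{sec:examples}

\begin{ex}[A Dice Enterprise without a ladder]\label{ex:noladder}
On $\Delta^2$ let
\[
f_1=(p_0-p_1)^2+p_2,\qquad f_0=1-f_1=4p_0p_1+p_0p_2+p_1p_2 .
\]
The proof of Theorem~\ref{thm:ladder}(iii) shows that $f$ has no ladder. To run
Algorithm~\ref{alg:main}, take $D_i=f_i$, $c=1$ and $y=p_0p_2$. Then
$G_0=4p_0p_1+p_1p_2$ and $G_1=(p_0-p_1)^2+p_2(p_1+p_2)$ are nonnegative, and
they are represented by
\[
g_0=\begin{pmatrix}0&2&0\\2&0&1\\0&0&0\end{pmatrix},\qquad
g_1=\begin{pmatrix}1&-1&0\\-1&1&0\\0&1&1\end{pmatrix},
\]
with rows indexed by $x_1$ and columns by $x_2$. Hence $d=L=A=2$ and $M=5$.

No algorithm for this $f$ has a tail bound uniform in $\bp$. Indeed,
$\PP(\text{output }1,\,S\le n)$ is a polynomial in $\bp$ with nonnegative
coefficients, as one sees by conditioning on the first $n$ rolls. It is at most
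$f_1$, so it vanishes at $(\frac12,\frac12,0)$, and each of its monomials must
contain $p_2$. As $\bp\to(1,0,0)$ it therefore tends to $0$, while $f_1\to1$.
Thus $\PP(S>n)\to1$ for every $n$, and the dependence on $\bp$ in
Theorem~\ref{thm:main} is unavoidable.
\end{ex}

\begin{ex}[The number of Bernoulli trials]\label{ex:trials}
Let $W$ be uniform on $\{0,2\}$. Then $d=2$, $L=1/2$ and $\lambda=1/4$, so
\eqref{eq:n} reads $n\ge3$. This is the exact threshold, since the laws of
$W+B_n$ for $n=1,2,3$ are proportional to
\[
(1,1,1,1),\qquad(1,2,2,2,1),\qquad(1,3,4,4,3,1).
\]
The bound is not sharp in general. For $W$ uniform on $\{0,d\}$ it is
exponential in $d$, whereas non-strict log-concavity holds exactly when
$n\ge d^2-3$ \cite{H11}.
\end{ex}

\section{Conclusions}

The existence of a Dice Enterprise, the reduction to a ladder and the onset of
log-concavity all follow from the urn lemma. We have not revisited the
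statements of \cite{MLNW} about its particular Markov chain, such as Peskun
optimality, and we do not claim that rejection sampling is faster than CFTP in
practice. The ladders built here are valid inputs to that chain.

Two questions remain open. One is to replace $L/\lambda$ in \eqref{eq:n} by a
quantity that gives the right order in Example~\ref{ex:trials}. The other is
how fast the expected number of rolls must grow near the boundary when (B)
fails. For targets that are continuous and bounded away from $0$ and $1$ on the
closed simplex, uniform polynomial tails have been characterised by Taylor
\cite{Taylor}.

\appendix
\section{Background}\label{sec:background}

\begin{lemma}[{\L}ojasiewicz's inequality, {\cite[Corollary~2.6.7]{BCR}}]
Let $\phi$ and $\psi$ be continuous semialgebraic functions on a compact
semialgebraic set, and suppose that $\psi$ vanishes wherever $\phi$ does. Then
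$|\psi|^\ell\le c|\phi|$ on that set, for some integer $\ell\ge1$ and some
$c>0$.
\end{lemma}

Apply this on $\bar\Delta^m$ with $\phi=D_i$ and $\psi=p_0\cdots p_m$. Since
$0\le\psi\le1$, we may take the largest $\ell$ and $c$ over $i$, and
\eqref{eq:y} holds with $y=\psi^\ell$.

Under (B) the inequality is not needed. With $D_i=Cf_i$, each $D_i$ is at least
a positive constant times a monomial, and $y$ can be $p_0$ times the product of
these monomials.

\section{Proofs}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:urn}}]
(a) Given $\bK$, the rolls $X_1,\dots,X_N$ are a uniformly random ordering of
the contents of the urn. Hence $\hat g(\bK)=\E[g(X_1,\dots,X_d)\mid\bK]$. Now
take expectations.

(b) Draw $d$ balls \emph{with} replacement, so that $g$ has mean $G(\bk/N)$.
Some ball is drawn twice with probability $\varepsilon\le\binom d2/N$. Given
that no ball is, $g$ has mean $\hat g(\bk)$, and in any case
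$g\le\hat g(\bk)+L$. Hence $G(\bk/N)\le\hat g(\bk)+\varepsilon L$.

(c) Label $k-1$ balls with $1$ and $N-k-1$ balls with $0$, leaving two balls
blank. Draw $d$ balls without replacement. Let $Y_{\alpha\beta}$ be the value
of $g$ on this draw when the blank balls are given the labels
$\alpha,\beta\in\{0,1\}$. Then
\[
\hat g(k+1)-2\hat g(k)+\hat g(k-1)=\E[Y_{11}-Y_{10}-Y_{01}+Y_{00}].
\]
The expression in brackets is at most $2L$, and it vanishes unless both blank
balls are drawn. That event has probability $d(d-1)/(N(N-1))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Since $G_i\ge0$ on $\bar\Delta^m$, Lemma~\ref{lem:urn}(b) with
$N=A(T-1)\ge d$ gives
\[
\hat g_i(\bK)\ge-\frac AN=-\frac1{T-1}.
\]
So $0\le Z_i\le1+\max g_i$, whence $\sum_iZ_i\le M$ and step 3 is well defined.
Next, $\PP(T=t)=(t-1)y^2(1-y)^{t-2}$ for $t\ge2$, which gives Haldane's
identity
\[
\E\,\frac1{T-1}=\sum_{t\ge2}y^2(1-y)^{t-2}=y .
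\]
By Lemma~\ref{lem:urn}(a), $\E[\hat g_i(\bK)\mid T]=G_i(\bp)$. Therefore
$\E Z_i=G_i+y=cD_i$, and each round outputs $i$ with probability
$cD_i(\bp)/M>0$. The rounds are independent and identically distributed, so the
algorithm stops almost surely, and by \eqref{eq:D} its output has law $f(\bp)$.

A round uses $Q\le(|\ba|+A)T$ rolls, and $T$ is a sum of two independent
geometric variables. Hence $\E e^{sQ}<\infty$ for small $s>0$. Let $F$ be the
event that the round gives no output. By dominated convergence,
$\theta_s=\E[e^{sQ}\mathbf{1}_F]$ tends to $\PP(F)<1$ as $s\downarrow0$. For
small $s$ we conclude that
$\E e^{sS}\le\sum_{j\ge0}\theta_s^j\,\E e^{sQ}<\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ladder}}]
(i) Let $G$ be a polynomial with minimum $\lambda>0$ on $\bar\Delta^m$, and let
$g,d,L$ be as in Lemma~\ref{lem:urn}. By parts (a) and (b), if
$n\ge\max\{d,1\}$ and $n>Ld(d-1)/(2\lambda)$, then $G$ is an explicit
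combination of \emph{all} the monomials of degree $n$, with positive
coefficients.

Take $N$ so large that this applies to $C$ with $n=N$, and to the factor $G$ of
each term $\bp^{\ba}G$ in (B) with $n=N-|\ba|$. On $\Delta^m$ we obtain
\[
C=\sum_{\bk\in\Lambda_N}R_{\bk}\bp^{\bk},\qquad
Cf_i=\sum_{\bk\in\Lambda_N}r_{\bk,i}\,\bp^{\bk},
\qquad R_{\bk}>0,\quad r_{\bk,i}\ge0 .
\]
A homogeneous polynomial that vanishes on $\Delta^m$ vanishes on the open
orthant, and so is zero. Thus $\sum_if_i=1$ gives $\sum_ir_{\bk,i}=R_{\bk}$,
and $f$ reduces to the ladder $\pi_{\bk}=R_{\bk}\bp^{\bk}/C$ through
$\kappa(\bk,i)=r_{\bk,i}/R_{\bk}$. Every element of $\Lambda_N$ occurs exactly
once, so the ladder is fine. It is connected because any element of $\Lambda_N$
can be turned into any other by moving one unit at a time between coordinates.

(ii) The denominator $C$ of a ladder is positive on $\Delta^m$ and has no zero
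in $\bar\Delta^m$, so it is positive on $\bar\Delta^m$. The nonzero terms of
$Cf_i=\sum_s\kappa(s,i)R_s\bp^{\bk_s}$ have the form required by (B), with $G$
constant.

(iii) Let $m=1$, and write each $f_i$ in lowest terms as a function of $t=p_1$.
Since $f_i$ is bounded on $(0,1)$, its denominator has no zero in $[0,1]$. Let
$C$ be the product of the squared denominators. The polynomial $Cf_i$ is
positive on $(0,1)$, so it equals $(1-t)^{a_0}t^{a_1}$ times a polynomial
positive on $[0,1]$. This is (B).

Let $m\ge2$. Put $f_1=(p_0-p_1)^2+p_2$ and $f_i=(1-f_1)/v$ for $i\ne1$. On
$\Delta^m$ we have $0<f_1<p_0+p_1+p_2\le1$, so $f$ maps into $\Delta^v$.
Suppose that (B) holds. By continuity, the expression for $Cf_1$ is valid on
$\bar\Delta^m$. As $f_1$ vanishes at $(\frac12,\frac12,0,\dots,0)$, each of its
monomials $\bp^{\ba}$ contains some $p_j$ with $j\ge2$. Then $Cf_1$ vanishes at
$(1,0,\dots,0)$, where $f_1=1$ and $C>0$. This is a contradiction.
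\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:uniform}}]
Take the ladder of Theorem~\ref{thm:ladder}(i) and put
$M'=\max_{\bk}R_{\bk}/\binom N{\bk}$. Roll the die $N$ times, and accept the
observed counts $\bk$ with probability $R_{\bk}/(M'\binom N{\bk})$. Repeat until
acceptance, then output $i$ with probability $\kappa(\bk,i)$. A round accepts
$\bk$ with probability $R_{\bk}\bp^{\bk}/M'$, so the accepted vector has law
$\pi(\bp)$ and the output has law $f(\bp)$. Each round succeeds with
probability $C(\bp)/M'\ge\delta:=\min_{\bar\Delta^m}C/M'>0$, which gives both
bounds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lc}}]
Put $N=n+d$, and define $g$ on $\{0,1\}^d$ by $g(x)=w_i/\binom di$ when $x$
contains $i$ ones. Then $g$ represents $G$, with $t=p_1$. The number of ones
drawn from the urn is hypergeometric, so the coefficients in question are
\[
a_k=\sum_iw_i\binom n{k-i}=\binom Nk\hat g(k),\qquad 0\le k\le N .
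\]
Condition \eqref{eq:n} says that $Ld(d-1)\le(N-1)\lambda$. Hence
$\hat g(k)>\lambda/2$ for all $k$ by Lemma~\ref{lem:urn}(b), and $a_k>0$. For
$0<k<N$, the inequality of arithmetic and geometric means and
Lemma~\ref{lem:urn}(c) give
\[
\sqrt{\hat g(k-1)\hat g(k+1)}\ \le\ \hat g(k)+\frac\lambda N\ <\
\Big(1+\frac2N\Big)\hat g(k).
\]
On the other hand, since $k(N-k)\le N^2/4$,
\[
\frac{\binom Nk^2}{\binom N{k-1}\binom N{k+1}}
=1+\frac{N+1}{k(N-k)}\ \ge\ \Big(1+\frac2N\Big)^2 .
\]
Together these inequalities yield $a_k^2>a_{k-1}a_{k+1}$.

For the last assertion, shift $W$ so that its smallest value is $0$. Let $d$ be
its largest value and $w_i=\PP(W=i)$. All $w_i$ are nonnegative and
$w_0,w_d>0$, so $\lambda>0$. Finally, $\PP(W+B_n=k)=2^{-n}a_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:lc}}]
Write $C=\sum_iw_it^i(1-t)^{d-i}$ with $t=p_1$, and index the states by
$k=k_1$. Multiplying by $(t+(1-t))^{N-d}$ shows that $R_0,\dots,R_N$ are the
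coefficients of $(1+x)^{N-d}\sum_iw_ix^i$. As $C>0$ on $[0,1]$,
Theorem~\ref{thm:lc} applies for large $N$, and
$\pi_k^2/(\pi_{k-1}\pi_{k+1})=R_k^2/(R_{k-1}R_{k+1})>1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy (1998).
\emph{Real Algebraic Geometry}. Springer, Berlin.

\bibitem{CPR} M.~Castle, V.~Powers and B.~Reznick (2011).
P\'olya's theorem with zeros. \emph{J. Symbolic Comput.} \textbf{46},
1039--1048.

\bibitem{dKLS} E.~de Klerk, M.~Laurent and Z.~Sun (2014).
An error analysis for polynomial optimization over the simplex based on the
multivariate hypergeometric distribution. arXiv:1407.2108.

\bibitem{DHKN} S.~Dughmi, J.~D.~Hartline, R.~Kleinberg and R.~Niazadeh (2017).
Bernoulli factories and black-box reductions in mechanism design.
In \emph{Proceedings of STOC 2017}, 158--169.

\bibitem{Freedman} D.~Freedman (1977).
A remark on the difference between sampling with and without replacement.
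\emph{J. Amer. Statist. Assoc.} \textbf{72}, 681.

\bibitem{Haldane} J.~B.~S.~Haldane (1945).
On a method of estimating frequencies. \emph{Biometrika} \textbf{33}, 222--225.

\bibitem{Halmos} P.~R.~Halmos (1946).
The theory of unbiased estimation. \emph{Ann. Math. Statist.} \textbf{17},
34--43.

\bibitem{H92} D.~Handelman (1992).
Spectral radii of primitive integral companion matrices and log concave
polynomials. In \emph{Symbolic Dynamics and its Applications},
Contemp. Math. \textbf{135}, 231--237.

\bibitem{H11} D.~Handelman (2011).
Log concavity of $(1+x)^m(1+x^k)$. arXiv:1102.2961.

\bibitem{KO} M.~S.~Keane and G.~L.~O'Brien (1994).
A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} \textbf{4},
213--219.

\bibitem{LKPR} K.~{\L}atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos and
G.~O.~Roberts (2011).
Simulating events of unknown probabilities via reverse time martingales.
\emph{Random Structures Algorithms} \textbf{38}, 441--452.

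\bibitem{Morina} G.~Morina (2021).
\emph{Extending the Bernoulli Factory to a Dice Enterprise}.
PhD thesis, University of Warwick.

\bibitem{MLNW} G.~Morina, K.~{\L}atuszy\'nski, P.~Nayar and A.~Wendland (2022).
From the Bernoulli factory to a dice enterprise via perfect sampling of Markov
chains. \emph{Ann. Appl. Probab.} \textbf{32}, 327--359. arXiv:1912.09229.

\bibitem{MP} E.~Mossel and Y.~Peres (2005).
New coins from old: computing with unknown bias.
\emph{Combinatorica} \textbf{25}, 707--724.

\bibitem{NP} \c{S}.~Nacu and Y.~Peres (2005).
Fast simulation of new coins from old.
\emph{Ann. Appl. Probab.} \textbf{15}, 93--115.

\bibitem{PS23} R.~Paes Leme and J.~Schneider (2023).
Multiparameter Bernoulli factories.
\emph{Ann. Appl. Probab.} \textbf{33}, 3987--4007.

\bibitem{PS26} R.~Paes Leme and J.~Schneider (2026).
Note on finite-automata Bernoulli factories for rational functions.
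arXiv:2606.29595.

\bibitem{Polya} G.~P\'olya (1928).
\"Uber positive Darstellung von Polynomen.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{73}, 141--145.

\bibitem{PR} V.~Powers and B.~Reznick (2001).
A new bound for P\'olya's theorem with applications to polynomials positive on
polyhedra. \emph{J. Pure Appl. Algebra} \textbf{164}, 221--229.

\bibitem{PW} J.~G.~Propp and D.~B.~Wilson (1996).
Exact sampling with coupled Markov chains and applications to statistical
mechanics. \emph{Random Structures Algorithms} \textbf{9}, 223--252.

\bibitem{Taylor} J.~Taylor (2026).
Dice enterprises and polynomial approximation: uniform query tails.
arXiv:2610.38964.

\bibitem{vN} J.~von Neumann (1951).
Various techniques used in connection with random digits.
In \emph{Monte Carlo Method}, National Bureau of Standards Applied Mathematics
Series \textbf{12}, 36--38.

\end{thebibliography}
\end{document}
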